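\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{warning*}{Warning}

\begin{document}

\title{\'Etale Algebras over $E_\infty$-Rings without Deformation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative ring, and consider a system of $n$ polynomial equations in $n$ unknowns over $R$. Suppose that the Jacobian determinant of the system is invertible in the $R$-algebra $S$ which it presents. If $I$ is a square-zero ideal in an $R$-algebra $T$, then one step of Newton's method lifts any solution in $T/I$ to a unique solution in $T$. In other words, the map
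$$\Hom_R(S,T) \rightarrow \Hom_R(S,T/I)$$
is bijective. A finitely presented $R$-algebra $S$ with this lifting property is called {\it \'etale}.

Now let $A$ be an $E_\infty$-ring with $\pi_0 A = R$. A commutative $A$-algebra $B$ is called {\it \'etale} if $\pi_0 B$ is \'etale over $R$ and the map $\pi_0 B \otimes_R \pi_n A \rightarrow \pi_n B$ is bijective for every integer $n$. The culminating result of Lurie's paper \cite{dag4} (Theorem 3.4.1 there; see also \cite[Theorem 7.5.0.6]{ha}) says that $B \mapsto \pi_0 B$ is an equivalence from the $\infty$-category of \'etale $A$-algebras to the ordinary category of \'etale $R$-algebras. Lurie's proof lifts algebras through the Postnikov tower of $A$, one stage at a time. For this it needs the construction of the cotangent complex, estimates on its connectivity, the recognition of Postnikov stages as square-zero extensions, and a classification of deformations over such extensions. The purpose of this paper is to prove the same theorem, for an arbitrary $E_\infty$-ring $A$, with none of these tools.

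The idea is to obtain the lift of an \'etale $R$-algebra $S$ all at once, as the object which corepresents the set-valued functor
$$ C \mapsto \Hom_R(S, \pi_0 C)$$
on commutative $A$-algebras. The apparent difficulty is that $\pi_0$ does not preserve pullbacks. However, the Mayer--Vietoris sequence shows that it preserves them up to a square-zero ideal, and $\Hom_R(S,-)$ cannot see such an ideal. In \S\ref{lifts} we deduce that the functor is corepresentable; we call the corepresenting object a {\it universal lift} of $S$.

In \S\ref{groups} we compute the homotopy groups of a universal lift. When $A$ is discrete, the idempotent which cuts out the diagonal of $S$ shows that the universal lift is $S$ itself. The general case follows by base change and the five lemma. The conclusion (Theorem \ref{main}) contains the classification of \'etale algebras, and also the stronger fact that maps from an \'etale $A$-algebra to {\em any} commutative $A$-algebra are determined on $\pi_0$.

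\begin{remark*}
The universal property which we take as a definition is due to Lurie, who establishes it by deformation theory and observes that it characterizes the lift \cite[Proposition 3.4.13, Remark 3.4.14]{dag4}. The square-zero property of the Mayer--Vietoris kernel (Lemma \ref{mv}) is also known: for connective ring spectra it appears in Dundas and Kittang \cite[\S 3]{dk}. Localization of $E_\infty$-rings goes back at least to \cite{ekmm}. The use of the diagonal idempotent to produce maps (Lemma \ref{maps}) comes from the theory of Galois and separable algebras; see Rognes \cite{rognes}, Mathew \cite{mathew} and Ramzi \cite{ramzi}. The d\'evissage in Proposition \ref{flat} is a standard test for flatness; compare \cite[Theorem 7.2.2.15]{ha}. What appears to be new is the direct proof of corepresentability, and the resulting construction of \'etale algebras.
\end{remark*}

\begin{remark*}
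The other proofs known to us all use some form of obstruction theory. Hesselholt and Pstr\k{a}gowski \cite[Theorem 4.33]{hp} and Li \cite{li} prove graded generalizations by Goerss--Hopkins theory in synthetic modules. Liang \cite{liang} extends the cotangent complex argument to other stable $\infty$-categories with t-structures. The closest in spirit is Ramzi's theory of separable algebras \cite{ramzi}. There the statements about mapping spaces are elementary, but the existence of a lift is proved by the deformation theory of $\infty$-categories.
\end{remark*}

\begin{warning*}
We treat the theorem in the generality of \cite{dag4}. We make no claim about its later extensions to $E_k$-rings or to graded \'etale maps, and we do not reprove the general deformation theory of \cite{dag4}.
\end{warning*}

\subsection*{Notation and Terminology}

For an $E_\infty$-ring $A$, we write $\Mod_A$ for the $\infty$-category of $A$-modules, $\CAlg_A$ for the $\infty$-category of commutative $A$-algebras, and $\Map_A$ for mapping spaces in $\CAlg_A$. The letters $R$ and $S$ denote ordinary commutative rings, which we also regard as discrete $E_\infty$-rings, and $\Hom_R$ denotes a set of $R$-algebra homomorphisms. Sets are regarded as discrete spaces.

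Besides the definition, we use two classical properties of an \'etale $R$-algebra $S$ (see \cite[\S 17]{ega}):
\begin{itemize}
\item[(E1)] The $R$-module $S$ is flat.
\item[(E2)] There is an idempotent $e \in S \otimes_R S$ such that multiplication induces an isomorphism $(S \otimes_R S)[e^{-1}] \simeq S$.
\end{itemize}
From higher algebra we use the following foundational facts. None of them depends on the cotangent complex or on the theory of \'etale $E_\infty$-algebras.
\begin{itemize}
\item[(H1)] The $\infty$-category $\CAlg_A$ is presentable. Its limits and filtered colimits are computed on underlying modules, hence on underlying spectra. Its pushouts are relative tensor products \cite[\S\S 3.2, 3.4]{ha}.

\item[(H2)] A functor from a presentable $\infty$-category to spaces is corepresentable if it preserves small products, pullbacks and filtered colimits \cite[Proposition 5.5.2.7 and the dual of Proposition 4.4.2.7]{htt}.

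\item[(H3)] The connective cover $\tau_{\geq 0}$ is right adjoint to the inclusion of connective $E_\infty$-rings into all $E_\infty$-rings. Suppose that $A$ is connective. Then $A \rightarrow \pi_0 A$ is a map of $E_\infty$-rings, the truncations of an $A$-module are $A$-modules, and each discrete $A$-module is restricted from $\pi_0 A$. The tensor product over $A$ of a connective module with an $n$-connective module is $n$-connective \cite[\S\S 7.1.1, 7.1.3, 7.2.1]{ha}.

\item[(H4)] If $S$ is flat over $R$ and $M \in \Mod_R$, then $S \otimes_R \pi_n M \rightarrow \pi_n(S \otimes_R M)$ is bijective for every $n$ \cite[Proposition 7.2.2.13]{ha}.

\item[(H5)] Let $\eta: \mathbf{1} \rightarrow L$ be a map in a symmetric monoidal $\infty$-category such that $\id \otimes \eta: L \rightarrow L \otimes L$ is an equivalence. Then $\eta$ is the unit of a commutative algebra structure on $L$ \cite[Proposition 4.8.2.9]{ha}.
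\end{itemize}

\section{Universal Lifts}\label{lifts}

Throughout this section, $A$ is an $E_\infty$-ring and $R = \pi_0 A$. We define universal lifts in \S\ref{formal} and record two formal properties. In \S\ref{existence} we show that every \'etale $R$-algebra has one.

\subsection{Definition and Formal Properties}\label{formal}

\begin{definition}\label{univ}
Let $S$ be a commutative $R$-algebra. A {\it universal lift of $S$ over $A$} is a pair $(B,u)$, consisting of an object $B \in \CAlg_A$ and an $R$-algebra homomorphism $u: S \rightarrow \pi_0 B$, such that the map
$$ \Map_A(B,C) \rightarrow \Hom_R(S, \pi_0 C), \qquad f \mapsto \pi_0(f) \circ u$$
is a homotopy equivalence for every $C \in \CAlg_A$.
\end{definition}

Note that $u$ is not required to be an isomorphism. For \'etale $S$, this will be proved in \S\ref{groups}.

\begin{remark}\label{basechange}
Let $(B,u)$ be a universal lift of $S$ over $A$, and let $A \rightarrow A'$ be a map of $E_\infty$-rings which is an isomorphism on $\pi_0$. Then $B \otimes_A A'$, together with the composite $S \rightarrow \pi_0 B \rightarrow \pi_0(B \otimes_A A')$, is a universal lift of $S$ over $A'$. Indeed, $\Map_{A'}(B \otimes_A A', C) \simeq \Map_A(B,C)$ for every $C \in \CAlg_{A'}$.
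\end{remark}

\begin{remark}\label{connective}
If $A$ is connective, then so is any universal lift $(B,u)$. To see this, note that $\tau_{\geq 0} B \rightarrow B$ is a map of $A$-algebras which is bijective on $\pi_0$. By the universal property, the map $\Map_A(B, \tau_{\geq 0} B) \rightarrow \Map_A(B,B)$ is a homotopy equivalence. Thus $B$ is a retract of $\tau_{\geq 0} B$.
\end{remark}

\subsection{Existence}\label{existence}

\begin{proposition}\label{exists}
Every \'etale $R$-algebra $S$ admits a universal lift over $A$.
\end{proposition}

The proof rests on the following observation.

\begin{lemma}\label{mv}
For every pullback square of $E_\infty$-rings
$$ \xymatrix{ C \ar[r] \ar[d] & C_1 \ar[d] \\ C_2 \ar[r] & C_0, } $$
the ring homomorphism $q: \pi_0 C \rightarrow \pi_0 C_1 \times_{\pi_0 C_0} \pi_0 C_2$ is surjective, and its kernel has square zero.
\end{lemma}

\begin{proof}
The square is also a pullback of $C$-modules, so there is an exact sequence of $\pi_0 C$-modules
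$$ \pi_1 C_0 \stackrel{\partial}{\rightarrow} \pi_0 C \rightarrow \pi_0 C_1 \oplus \pi_0 C_2 \rightarrow \pi_0 C_0.$$
It shows that $q$ is surjective and that $\ker(q)$ is the image of $\partial$. Let $x, y \in \ker(q)$, and write $y = \partial z$. The element $x$ acts on $\pi_1 C_0$ through its image in $\pi_0 C_0$, which is zero. Hence $xy = \partial(xz) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
By Yoneda's lemma, a universal lift is the same thing as an object corepresenting the functor $F(C) = \Hom_R(S, \pi_0 C)$ from $\CAlg_A$ to spaces. We verify the three conditions of (H2). Products, pullbacks and filtered colimits of discrete spaces agree with those of sets, so we may regard $F$ as set-valued.

The functor $\pi_0$ preserves products and filtered colimits, by (H1). So does $\Hom_R(S,-)$, since $S$ is finitely presented. Given a pullback $C = C_1 \times_{C_0} C_2$ in $\CAlg_A$, Lemma \ref{mv} and the lifting property of $S$ show that the map
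$$ F(C) \rightarrow \Hom_R(S, \pi_0 C_1 \times_{\pi_0 C_0} \pi_0 C_2) = F(C_1) \times_{F(C_0)} F(C_2)$$
is bijective.
\end{proof}

\section{The Homotopy Groups of a Universal Lift}\label{groups}

It remains to show that the algebras supplied by Proposition \ref{exists} are \'etale. We do this over a discrete base in \S\ref{discretecase}. In \S\ref{generalcase} we pass to an arbitrary base and deduce the classification theorem.

\subsection{The Discrete Case}\label{discretecase}

\begin{proposition}\label{discrete}
Let $R$ be a commutative ring, let $S$ be an \'etale $R$-algebra, and let $(B,u)$ be a universal lift of $S$ over $R$. Then the map $p: B \rightarrow S$ determined by $\pi_0(p) \circ u = \id_S$ is an equivalence.
\end{proposition}

To construct an inverse to $p$, we need a way to produce maps out of $S$. We first recall how to invert an element of an $E_\infty$-ring. This is sometimes deduced from the classification of \'etale algebras, so we include the direct argument.

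\begin{lemma}\label{invert}
Let $D$ be an $E_\infty$-ring and let $x \in \pi_0 D$. There is a map of $E_\infty$-rings $D \rightarrow L$ which exhibits $\pi_* L$ as the localization $(\pi_* D)[x^{-1}]$.
\end{lemma}

\begin{proof}
Let $L$ be the colimit of the sequence $D \stackrel{x}{\rightarrow} D \stackrel{x}{\rightarrow} \cdots$ in $\Mod_D$, and let $\eta: D \rightarrow L$ be the map from the first term. For each $D$-module $M$, the map $\id \otimes \eta: M \rightarrow M \otimes_D L$ induces the localization $\pi_* M \rightarrow (\pi_* M)[x^{-1}]$. Taking $M = D$ computes $\pi_* L$. Taking $M = L$ then shows that (H5) applies to $\eta$.
\end{proof}

\begin{lemma}\label{maps}
Let $S$ be an \'etale algebra over a commutative ring $R$, and let $C \in \CAlg_R$. Every $R$-algebra homomorphism $\phi: S \rightarrow \pi_0 C$ is induced by a map $S \rightarrow C$ in $\CAlg_R$.
\end{lemma}

\begin{proof}
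Set $D = S \otimes_R C$, and regard $\pi_* C$ as an $S$-module by means of $\phi$. By (E1) and (H4),
$$ \pi_* D \simeq S \otimes_R \pi_* C \simeq (S \otimes_R S) \otimes_S \pi_* C,$$
where $S$ acts on $S \otimes_R S$ through the second factor. Let $e$ be as in (E2), and apply Lemma \ref{invert} to the element $(\id \otimes \phi)(e) \in \pi_0 D$. We obtain a map $D \rightarrow L$ and an identification
$$\pi_* L \simeq (S \otimes_R S)[e^{-1}] \otimes_S \pi_* C \simeq \pi_* C,$$
under which $\pi_* D \rightarrow \pi_* L$ becomes $s \otimes c \mapsto \phi(s) c$. Consequently, the composite $j: C \rightarrow D \rightarrow L$ induces the identity on $\pi_* C$, and the composite $i: S \rightarrow D \rightarrow L$ induces $\phi$. Thus $j$ is an equivalence, and $j^{-1} \circ i$ is the required map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
By Lemma \ref{maps}, there is a map $t: S \rightarrow B$ in $\CAlg_R$ with $\pi_0(t) = u$. Then $\pi_0(t \circ p) \circ u = u$, so $t \circ p \simeq \id_B$ by the universal property. Also $\pi_0(p \circ t) = \id_S$, so $p \circ t$ is an equivalence because $S$ is discrete. It follows that $p$ is an equivalence.
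\end{proof}

\subsection{The General Case}\label{generalcase}

We can now state the main result in full.

\begin{theorem}[Lurie]\label{main}
Let $A$ be an arbitrary $E_\infty$-ring, and let $R = \pi_0 A$. Then:
\begin{itemize}
\item[$(1)$] Every \'etale $R$-algebra is isomorphic to $\pi_0 B$ for some \'etale $A$-algebra $B$.
\item[$(2)$] For every \'etale $A$-algebra $B$ and every $C \in \CAlg_A$, the map
$$\Map_A(B,C) \rightarrow \Hom_R(\pi_0 B, \pi_0 C)$$
is a homotopy equivalence.
\end{itemize}
In particular, $\pi_0$ is an equivalence from the full subcategory of $\CAlg_A$ spanned by the \'etale $A$-algebras to the ordinary category of \'etale $R$-algebras.
\end{theorem}

One further computation is needed.

\begin{proposition}\label{flat}
Let $A$ be a connective $E_\infty$-ring, let $S$ be an \'etale algebra over $R = \pi_0 A$, and let $(B,u)$ be a universal lift of $S$ over $A$. For every $A$-module $M$ and every integer $n$, the map
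$$ \theta_{M,n}: S \otimes_R \pi_n M \rightarrow \pi_n(B \otimes_A M), \qquad s \otimes m \mapsto u(s) \cdot (1 \otimes m)$$
is bijective.
\end{proposition}

\begin{proof}
We treat successively larger classes of modules $M$.
\begin{itemize}
\item[$(a)$] {\it $M$ is discrete.} Then $M$ is restricted from $R$. By Remark \ref{basechange} and Proposition \ref{discrete}, there is an equivalence of $R$-algebras $B \otimes_A R \simeq S$ which carries $u$ to $\id_S$. Therefore
$$B \otimes_A M \simeq (B \otimes_A R) \otimes_R M \simeq S \otimes_R M,$$
and $\theta_{M,n}$ is identified with the isomorphism of (H4).

\item[$(b)$] {\it $M$ has finitely many nonzero homotopy groups.} Since $S$ is flat over $R$, both the source and the target of $\theta$ carry cofiber sequences to long exact sequences. The map $\theta$ commutes with the boundary maps, because $m \mapsto 1 \otimes m$ does and the boundary maps of the target are $\pi_0 B$-linear. As $M$ is a finite extension of shifts of discrete modules, the claim follows from $(a)$ and the five lemma.

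\item[$(c)$] {\it $M$ is bounded above.} Then $M$ is the colimit of the modules $\tau_{\geq -k} M$ for $k \geq 0$. These are covered by $(b)$, and both sides commute with filtered colimits.

\item[$(d)$] {\it $M$ is arbitrary.} Fix $n$. Since $B$ is connective (Remark \ref{connective}), the module $B \otimes_A \tau_{\geq n+1} M$ is $(n+1)$-connective. Hence the map $M \rightarrow \tau_{\leq n} M$ induces an isomorphism on both the source and the target of $\theta_{M,n}$, and we conclude by $(c)$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be an \'etale $R$-algebra, and set $A_0 = \tau_{\geq 0} A$. By Proposition \ref{exists}, $S$ has a universal lift $(B_0, u_0)$ over $A_0$. By Remark \ref{basechange}, this gives a universal lift $(B,u)$ over $A$ with $B = B_0 \otimes_{A_0} A$. Applying Proposition \ref{flat} to the $A_0$-module $M = A$, we find that the map
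$$ S \otimes_R \pi_n A \rightarrow \pi_n B, \qquad s \otimes a \mapsto u(s) a$$
is bijective for every integer $n$. The case $n=0$ says that $u$ is an isomorphism, and the remaining cases then say that $B$ is \'etale over $A$. This proves $(1)$.

For $(2)$, let $B'$ be any \'etale $A$-algebra, and construct $(B,u)$ as above for $S = \pi_0 B'$. The universal property gives a map $f: B \rightarrow B'$ with $\pi_0(f) \circ u = \id_S$. Both $\pi_n B$ and $\pi_n B'$ are identified with $S \otimes_R \pi_n A$, and under these identifications $\pi_n(f)$ is the identity. So $f$ is an equivalence, and $(B', \id_S)$ is itself a universal lift of $S$. This is assertion $(2)$ for $B'$.

Finally, on \'etale $A$-algebras the functor $\pi_0$ is essentially surjective by $(1)$ and fully faithful by $(2)$.
\end{proof}

\begin{remark}
The vanishing of the cotangent complex of an \'etale map \cite[Proposition 2.3.7]{dag4} is an input to the original proof, and is a consequence of this one. Let $B$ be \'etale over $A$, and let $B \oplus M$ be the trivial square-zero extension of $B$ by a $B$-module $M$. The map $\pi_0(B \oplus M) \rightarrow \pi_0 B$ is surjective with square-zero kernel, so Theorem \ref{main} shows that $\Map_A(B, B \oplus M) \rightarrow \Map_A(B,B)$ is a homotopy equivalence. Its fiber over the identity is the space of $B$-module maps $L_{B/A} \rightarrow M$. Since $M$ is arbitrary, $L_{B/A} \simeq 0$.
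\end{remark}

\end{document}
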